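# Superfluid Turbulence: Separating Vortices from Sound at the Nonthermal Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared law $n(k)\sim k^{-d-2}$ of a turbulent Bose gas has been attributed to vortices on the basis of simulations and static vortex models. It is derived here from the Gross-Pitaevskii equation in $d=2,3$ dimensions, with vortices and sound present together and without statistical assumptions. For every solution of low energy, the time-averaged momentum distribution is shown to equal that of the bare vortices plus $(mc/k)^2S(k)$, up to an explicit error. Here $c$ is the speed of sound and $S$ the density structure factor. The difference $n-(mc/k)^2S$ follows the $d+2$ law with an amplitude that counts resolved vortices, whereas $n$ alone can follow this law through sound. In two dimensions a logarithmic energy bound suffices for the law to hold in almost every octave.

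---

Many-body systems far from equilibrium, from the early universe to ultracold gases, can linger near nonthermal fixed points, where their correlations follow universal power laws [1]. For the dilute Bose gas, nonperturbative field theory predicts $n(k)\sim k^{-\zeta}$ with $\zeta=d+2$ [2]. Nowak, Sexty, and Gasenzer observed this exponent in simulations and traced it to independent vortices [3].

The analytical support for this picture is static. Ideal vortices at random positions reproduce the exponent [4]. It is an instance of the generalised Porod law, whose amplitude is known for ideal defects [5]. The associated logarithmic energy has been derived rigorously for static fields of unit modulus [6].

A turbulent gas, however, also carries sound, which has power laws of its own [3,7]. An exponent near 3 measured in two dimensions was ascribed to waves [8], but recent simulations find the same value while vortices take part in the coarsening [9]. The Helmholtz decomposition [10] used in Ref. [3] does not split $n(k)$ additively. Its exact version contains cross terms and requires the full phase field [11]. Experiments therefore resort to imaging the vortices or the velocity field [12]. Rigorous work on the dynamics has treated vortex motion for nearly minimal or specially constructed data [13,14], or sound without vortices [15].

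Here we prove that the cross terms disappear in a short time average, for all solutions of low energy, and that the sound contribution is fixed by the density fluctuations. The relation $n=(mc/k)^2S$ is classical for equilibrium phonons [16], and kinetic and density spectra have been compared in simulations of acoustic turbulence [17]. What is new is that this term can be subtracted far from equilibrium, in the presence of arbitrary vortices, and leaves precisely their spectrum.

*Scaling laws: Main results.* We set $\hbar=m=1$, take a periodic box of side $2\pi$, and measure densities in units of the background density $\rho$. The Gross-Pitaevskii equation reads

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+c^2\eta\psi,\qquad \eta=|\psi|^2-1. \tag{1}$$

The healing length is $\xi=1/(\sqrt2c)$, so large $c$ means small vortex cores. Brackets denote the spatial mean, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. With $\hat f_{\mathbf k}=\langle fe^{-i\mathbf k\cdot\mathbf x}\rangle$ for $\mathbf k\in\mathbb Z^d$, we write $n=|\hat\psi_{\mathbf k}|^2$ and $S=|\hat\eta_{\mathbf k}|^2$. Multiplied by the particle number, these are the occupation number and the structure factor.

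We consider any smooth solution whose conserved energy obeys

$$\|\nabla\psi\|_2^2+c^2\|\eta\|_2^2\le E,\qquad E\ge1. \tag{2}$$

Its vortices $\Gamma(t)$ are located by a low-density threshold, specified below. They define a bare vortex field $\psi_V$ of modulus one, whose velocity $\mathbf v$ is divergence free and has quantised circulation around $\Gamma$. This is the ideal vortex model, evaluated on the actual vortices. Its spectrum is $n_V=|\hat\psi_{V,\mathbf k}|^2$.

Spectra are compared in shells,

$$\mathcal E_K[F]=K^2\sum_{\mathbf k}\chi(\mathbf k/K)F(\mathbf k), \tag{3}$$

where $\chi$ is any fixed smooth function with compact support away from the origin. The shell may be as narrow as desired. An overbar denotes the average over any time interval of length $\tau\ge1/c$.

Let $\sigma=1$ for $d=2$ and $\sigma=5/2$ for $d=3$. Our main result is that, for all $K\ge1$ with $X\equiv K^\sigma\sqrt E/c\le1$,

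$$\boxed{\;\Big|\mathcal E_K\Big[\bar n-\bar n_V-\frac{c^2\bar S}{k^2}\Big]\Big|\le C_\chi E^{5/4}\Big[K^{-1/8}+(c\tau)^{-1/4}+X^{1/11}\Big]\;} \tag{4}$$

with $C_\chi$ depending on $\chi$ only. Nothing is assumed about the positions, shapes, or correlations of the vortices, or about the phases and spectrum of the sound.

One vortex contributes $O(1)$ to $\mathcal E_K$ and $O(\ln c)$ to $E$. For $E=O(\ln c)$, which allows as much energy in sound as in vortices, the right side of Eq. (4) vanishes as $c\to\infty$ whenever

$$K\ge(\ln c)^{11},\qquad K^\sigma\le c/(\ln c)^{15},\qquad c\tau\ge(\ln c)^6. \tag{5}$$

In $d=2$ this covers the whole infrared range up to logarithms. The averaging time can be much shorter than the time, of order one, in which vortices cross the box. Energies growing as a small power of $c$ are also allowed, in a narrower window.

Three consequences follow. For these we take $\chi=\chi_1^2$, with $\chi_1$ smooth and radial, and let $c\to\infty$ such that the right side of Eq. (4) vanishes.

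**(i) Resolved vortices.** Let $\psi_0(t)$ be bare fields, with velocity $\mathbf v_0$, from a fixed compact family. Their vortices $\Gamma_i$ are distinct points or disjoint smooth closed curves, with integer charges $Q_i$. Suppose that the actual vortices agree with these at resolution $1/K$, in the sense that

$$K^2\|\mathbf v-\mathbf v_0\|_1^{d/(d-1)}\to0 \tag{6}$$

uniformly over the time interval. Then

$$\mathcal E_K\Big[\bar n-\frac{c^2\bar S}{k^2}\Big]=2\pi\bar{\mathcal L}\int_0^\infty\chi(q)\frac{dq}{q^3}+o(1). \tag{7}$$

Here $\mathcal L=(2\pi)^{-d}\sum_iQ_i^2|\Gamma_i|$, with $|\Gamma_i|$ equal to one for a point and to the length for a curve. For unit charges, $\mathcal L$ is the vortex density or line density. In terms of occupation numbers and with $m$ restored, Eq. (7) is the shell-averaged law

$$\bar n(k)-\Big(\frac{mc}{k}\Big)^2\bar S(k)\simeq\frac{A_d\,\rho\,\bar{\mathcal L}}{k^{d+2}},\qquad A_2=4\pi^2,\quad A_3=4\pi^3. \tag{8}$$

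The ideal-defect amplitudes of Ref. [5] thus survive arbitrary sound, and the vortices need not be independent.

**(ii) Arbitrary solutions in two dimensions.** Assume only $E\le E_0\ln c$ and $c\tau\ge(\ln c)^6$, and fix $E_0$ and $0<\beta<1/3$. Then Eq. (7) holds with $\mathcal L=\nu(K,t)/(2\pi)^2$. The modulus of its error vanishes on average over $\ln K$ in the range $c^\beta\le K\le c^{1-2\beta}$.

The integer $\nu$ is the sum of the squared net charges of the vortex clusters resolved at length $1/K$. It is bounded and has a bounded number of steps in $K$, while the number of octaves diverges. In almost every octave, the subtracted spectrum is therefore either negligible or follows $k^{-4}$.

**(iii) The converse.** Without vortices $\psi_V$ is a plane wave, whose wave number is $O(\sqrt E)$ and lies below the shell. A subtracted spectrum above the error in Eq. (4) thus proves that vortices are present. The exponent of $n$ alone does not: there are solutions with $\bar n\propto k^{-d-2}$, of any amplitude, and negligible $\bar n_V$.

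*Vortices of an arbitrary field.* We turn to the derivation, in which $\lesssim$ and $O(\cdot)$ hide constants independent of $\psi,E,c,K,\tau$. Write $\mathbf j[f]=\mathrm{Im}(f^*\nabla f)$ and $\mathbf j=\mathbf j[\psi]$.

Let $0\le\gamma\le1$ be smooth, equal to one on $[0,\frac14]$ and zero beyond $\frac12$. For complex $w$ with $|w|\le\frac15$, set

$$u=\frac{\psi-w\gamma(|\psi|)}{|\psi-w\gamma(|\psi|)|}.$$

The denominator vanishes only on $\Gamma=\{\psi=w\}$, where the density is at most 4% of $\rho$.

Where $|\psi|\ge\frac12$ we have $u=\psi/|\psi|$, so that $|u-\psi|\le|\eta|$ and $|\mathbf j[u]-\mathbf j|\le2|\eta||\nabla\psi|$. Elsewhere $|\eta|\ge\frac34$, so that $|u-\psi|\le2|\eta|$ and $|\mathbf j[u]-\mathbf j|\lesssim|\eta||\nabla\psi|/|\psi-w|$.

As in Ref. [18] we average over $w$, which makes $1/|\psi-w|$ bounded. Equation (2) gives $\|\eta\nabla\psi\|_1\le E/c$, and the coarea formula gives $\int|\Gamma|\,d^2w\le\frac12\int|\nabla\psi|^2d^dx$. By Sard's theorem and Markov's inequality, for at least half of all $w$ the set $\Gamma$ consists of points or smooth closed curves, and

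$$\|u-\psi\|_2\lesssim\frac{\sqrt E}{c},\qquad\|\mathbf j[u]-\mathbf j\|_1\lesssim\frac Ec,\qquad|\Gamma|\lesssim E. \tag{9}$$

Any such $w$ may be used at each time. Decompose $\mathbf j[u]=\mathbf v+\nabla\theta$ with $\nabla\cdot\mathbf v=0$, and define $\psi_V=ue^{-i\theta}$. This is the canonical harmonic map [19] with vortices $\Gamma$ and velocity $\mathbf v$.

Let $\mathbf J$ equal $\mathbf j$ where $|\psi|\le2$ and vanish elsewhere. Since $|\psi|\le\eta$ for $|\psi|>2$,

$$\mathbf j[u]=\mathbf J+\mathbf R,\qquad\|\mathbf J\|_2\le2\sqrt E,\qquad\|\mathbf R\|_1\lesssim E/c. \tag{10}$$

We fix an auxiliary cutoff $\Lambda\ge1$ with

$$Y\equiv\Lambda^\sigma\sqrt E/c\le1,$$

so that $\Lambda\le c$. The Fourier coefficients of $\mathbf j$, $\mathbf j[u]$, and $\mathbf J$ differ by $O(E/c)$ each. In the $\ell^2$ norm over $k\le\Lambda$ they therefore differ by $O(\Lambda^{d/2}E/c)=O(Y\sqrt E)$, and all three have norm $O(\sqrt E)$.

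*Coherence function.* For a displacement $\mathbf r$ let $\delta f(\mathbf x)=f(\mathbf x+\mathbf r)-f(\mathbf x)$ and

$$D_f=\sum_{\mathbf k}(1-e^{i\mathbf k\cdot\mathbf r})|\hat f_{\mathbf k}|^2=\langle|f|^2\rangle-\langle f(\mathbf x+\mathbf r)f^*(\mathbf x)\rangle.$$

The Cauchy-Schwarz inequality gives

$$|D_f-D_{f'}|\le2\|f-f'\|_2\big(\|\delta f\|_2+\|f-f'\|_2\big). \tag{11}$$

Let $P$ be a smooth low-pass filter with symbol $p_{\mathbf k}=p(k/\Lambda)\in[0,1]$, equal to one for $k\le\Lambda/2$ and zero for $k\ge\Lambda$. Put

$$u'=ue^{-iP\theta}=\psi_Ve^{i(1-P)\theta},\qquad\Theta=\delta(P\theta).$$

Then $\|\Theta\|_2\lesssim r\sqrt E$.

The contribution of $\mathbf J$ to $(1-P)\theta$ has $L^2$ norm $O(\sqrt E/\Lambda)$. That of $\mathbf R$ has $L^1$ norm $O(E/(c\Lambda))$, because the kernel of $(1-P)\nabla^{-2}\nabla$ has $L^1$ norm $O(1/\Lambda)$. With $|e^{ix}-1|^2\le2|x|$ and $\Lambda\le c$, we obtain $\|u'-\psi_V\|_2\lesssim\sqrt E/\Lambda$.

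Moreover, $\|\delta\psi\|_2\le r\sqrt E$ and $\|\delta u'\|_2\lesssim r\sqrt E+\sqrt E/c$. Equations (9) and (11) then yield

$$D_\psi-D_{\psi_V}=D_u-D_{u'}+O(Er/\Lambda+E/\Lambda^2). \tag{12}$$

For almost every $\mathbf x$, the phase of $u(\mathbf x+\mathbf r)u^*(\mathbf x)$ is the line integral of $\mathbf j[u]$ along the connecting segment. By Eq. (10) it differs by $O(rE/c)$, in $L^1$, from

$$\Phi_0=\int_0^1\mathbf J(\mathbf x+s\mathbf r)\cdot\mathbf r\,ds,\qquad\|\Phi_0\|_2\le2r\sqrt E.$$

With $\Phi=\Phi_0-\Theta$, it follows that

$$D_u-D_{u'}=-\langle e^{i(\Phi+\Theta)}-e^{i\Phi}\rangle+O(rE/c).$$

The vortex phase $\Phi$ need not be small, so we use the identity

$$e^{i(\Phi+\Theta)}-e^{i\Phi}=i\Theta-\Phi\Theta-\tfrac12\Theta^2+\mathcal R,$$

$$\mathcal R=(e^{i\Phi}-1-i\Phi)(e^{i\Theta}-1)+i\Phi(e^{i\Theta}-1-i\Theta)+\big(e^{i\Theta}-1-i\Theta+\tfrac12\Theta^2\big).$$

For all real $x$, $|e^{ix}-1-ix|\le|x|^{3/2}$ and $|e^{ix}-1-ix+x^2/2|\le|x|^{5/2}$. Hence $|\mathcal R|\lesssim|\Theta|(|\Phi|+|\Theta|)^{3/2}$. Hölder's inequality and $\langle\Theta\rangle=0$ give

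$$D_u-D_{u'}=\langle\Phi_0\Theta\rangle-\tfrac12\langle\Theta^2\rangle+O\big((r\sqrt E)^{3/2}\|\Theta\|_4+rE/c\big). \tag{13}$$

All nonlinear mixing of vortices and sound is thereby controlled by a single norm, $\|\Theta\|_4$. We treat the quadratic terms first and this norm afterwards.

*Sound waves: Equipartition.* Equation (1) implies the exact conservation laws

$$\partial_t\eta=-\nabla\cdot\mathbf j,\qquad\partial_t\mathbf j=-c^2\nabla\eta-\nabla\cdot\Pi+\tfrac14\nabla\nabla^2\eta.$$

The stress $\Pi=\mathrm{Re}(\nabla\psi^*\otimes\nabla\psi)+\frac12c^2\eta^2\mathbb 1$ has Fourier coefficients bounded by $E$.

Write $a_{\mathbf k}=c\hat\eta_{\mathbf k}$ and $\hat{\mathbf j}_{\mathbf k}=b_{\mathbf k}\mathbf k/k+\mathbf j^\perp_{\mathbf k}$, where $\mathbf k\cdot\mathbf j^\perp_{\mathbf k}=0$. Then

$$\dot a=-ick\,b,\qquad\dot b=-ick\,a+kf,\qquad\partial_t\mathbf j^\perp=k\,\mathbf f^\perp, \tag{14}$$

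with $|\mathbf f^\perp|\le E$ and $|f|\le E+k^2|a|/(4c)$. Over $k\le M\le\Lambda$, both sources have $\ell^2$ norm $O(M^{d/2}E)$.

In the quadratic terms of Eq. (13), we replace the coefficients of $\mathbf J$ and $\mathbf j[u]$ by those of $\mathbf j$, at a cost $O(r^2EY)$. The coefficients of $\Theta$ become $p_{\mathbf k}(e^{i\mathbf k\cdot\mathbf r}-1)b_{\mathbf k}/(ik)$, and the quadratic terms become

$$\sum_{0<k\le\Lambda}\Big[(2p_{\mathbf k}-p_{\mathbf k}^2)(1-\cos\mathbf k\cdot\mathbf r)\frac{|b_{\mathbf k}|^2}{k^2}+b_{\mathbf k}^*\,\mathbf m_{\mathbf k}\cdot\mathbf j^\perp_{\mathbf k}\Big].$$

The vectors $\mathbf m_{\mathbf k}$ are independent of time and obey $|\mathbf m_{\mathbf k}|\le r^2$.

As in the theory of low-Mach-number flow [20], fast oscillations can now be integrated out. Equation (14) gives

$$|a|^2-|b|^2=\frac{\partial_t(ab^*)}{ick}+\frac ic\,af^*,\qquad b^*\mathbf j^\perp=\frac{\partial_t(a^*\mathbf j^\perp)}{ick}+\frac ic\,a^*\mathbf f^\perp.$$

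We average over time, take moduli, and sum over $0<k\le\Lambda$. With $T=c\tau\ge1$, each right side contributes $O(E/T+EY)$. The cross term therefore drops out, and $|b|^2$ may be replaced by $|a|^2=c^2S$.

Replacing $2p-p^2$ by one and extending the sum to all $\mathbf k\ne0$ costs $O(E/\Lambda^2)$. Since $S$ is even in $\mathbf k$,

$$\overline{\langle\Phi_0\Theta\rangle-\tfrac12\langle\Theta^2\rangle}=\sum_{\mathbf k\ne0}(1-e^{i\mathbf k\cdot\mathbf r})\frac{c^2\bar S}{k^2}+O\Big(r^2E\big(T^{-1}+Y\big)+\frac E{\Lambda^2}\Big). \tag{15}$$

*Sound waves: Absence of persistent focusing.* At a single instant, focused sound can make the error in Eq. (13) as large as the main term. We show that this cannot persist, by counting resonances in the manner of Ref. [21].

Consider a free wave $g=\sum_{k\le M}g_{\mathbf k}e^{i(\mathbf k\cdot\mathbf x-ks)}$, with $M\ge1$ and $s=ct$. For any $\Delta>0$ we claim that

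$$\Delta\int_0^{1/\Delta}\|g\|_4^4\,ds\lesssim\mu\,\|g\|_2^4,\qquad\mu=\begin{cases}M^{3/2}(1+\Delta)^{1/2},&d=2,\\ M^{3/2}+M^2\Delta,&d=3.\end{cases} \tag{16}$$

The Fourier coefficient of $g^2$ at $\mathbf q$ is $\sum_{\mathbf k}g_{\mathbf k}g_{\mathbf q-\mathbf k}e^{-ih(\mathbf k)s}$, where $h=k+|\mathbf q-\mathbf k|$. Majorise the time window by a Fejér kernel whose Fourier transform is supported in $[-\Delta,\Delta]$. Only terms whose values of $h$ differ by at most $\Delta$ then interfere.

By the Cauchy-Schwarz inequality and a sum over $\mathbf q$, it suffices to show that $O(\mu)$ lattice points with $k\le M$ satisfy $\lambda\le h\le\lambda+\Delta$, for any $\mathbf q$ and $\lambda\le2M$. For $\Delta\ge M$ the trivial bound $O(M^d)$ is enough, so let $\Delta<M$.

The set $\{h\le\lambda\}$ is empty for $\lambda<q$. Otherwise it is an ellipse or prolate spheroid with semiaxes $A=\lambda/2$ and $B=\frac12(\lambda^2-q^2)^{1/2}$. A layer of width $\Delta'\lesssim M$ in $h$ thus has area $O(M^{3/2}\Delta'^{1/2})$ in $d=2$ and volume $O(M^2\Delta')$ in $d=3$, uniformly in $\mathbf q$. Note also that $|\nabla h|\le2$.

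In $d=2$, the unit squares around the counted points lie in a layer of width $\Delta+O(1)$. This proves the claim.

In $d=3$ we use Hlawka's smoothing method [22]. Widen the layer by $3\epsilon$ on both sides, and convolve its indicator function with a smooth nonnegative bump of radius $\epsilon$ and unit mass. The result is nonnegative and equals one at every counted point.

The Fourier transform of the unit ball decays as the inverse square of its argument. That of the spheroid at $2\pi\mathbf l$ is therefore $O(AB^2/(Bl)^2)=O(M/l^2)$, however thin the spheroid is. Poisson summation over $\mathbf l\in\mathbb Z^3$ bounds the count by $O(M^2(\Delta+\epsilon)+M/\epsilon)$. The choice $\epsilon=M^{-1/2}$ completes the proof of Eq. (16).

We apply this to the actual solution in each octave $M/2<k\le\min(M,\Lambda)$, with $M=1,2,4,\dots$ Divide the averaging interval into equal windows of length $1/(c\Delta)$, where $\Delta$ lies within a factor of two of

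$$\max\big(T^{-1},\,M^{1+d/2}\sqrt E/c\big).$$

By Eq. (14), $a\pm b$ are free waves driven by $\pm kf$. On each window, Duhamel's formula expresses them as superpositions of free waves with total $\ell^2$ norm

$$O\big(\sqrt E+M^{1+d/2}E/(c\Delta)\big)=O(\sqrt E).$$

Minkowski's inequality lets us use Eq. (16) for each wave in the superposition. In both dimensions our choice of $\Delta$ gives

$$\mu\lesssim M^{3/2}+M^2(T^{-1}+Y^{1/2}).$$

In this octave, the coefficients of $\Theta$ are those of $\mathbf j[u]$ multiplied by factors of size $O(\min(r,1/M))$. The difference between $\mathbf j[u]$ and $\mathbf j$ adds $O(M^{3d/4}E/c)=O(M^{1/2}Y\sqrt E)$ to the $L^4$ norm, by the Hausdorff-Young inequality. Summing over octaves,

$$\begin{aligned}\overline{\|\Theta\|_4}&\lesssim\sqrt E\sum_M\min(r,M^{-1})\big[M^{3/8}+M^{1/2}(T^{-1/4}+Y^{1/8})\big]\\&\lesssim\sqrt{Er}\,\big(r^{1/8}+T^{-1/4}+Y^{1/8}\big).\end{aligned} \tag{17}$$

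Equations (12), (13), (15), and (17) combine, for every $\mathbf r$, into

$$\Big|\sum_{\mathbf k\ne0}(1-e^{i\mathbf k\cdot\mathbf r})\Big(\bar n-\bar n_V-\frac{c^2\bar S}{k^2}\Big)\Big|\lesssim E^{5/4}r^2\big(r^{1/8}+T^{-1/4}+Y^{1/8}\big)+\frac{Er}{\Lambda}+\frac E{\Lambda^2}. \tag{18}$$

Write $\chi(\mathbf q)=\int\kappa(\mathbf y)e^{i\mathbf q\cdot\mathbf y}d^dy$. The kernel $\kappa$ decays rapidly and has zero integral. Set $\mathbf r=\mathbf y/K$ and integrate the sum in Eq. (18) against $-K^2\kappa$, which produces the quantity to be estimated in Eq. (4).

Finally, choose $\Lambda=KX^{-1/11}$. Then $K/\Lambda=X^{1/11}$, and $Y=X^{1-\sigma/11}\le1$ satisfies $Y^{1/8}\le X^{1/11}$. This proves Eq. (4).

*Power laws of the vortex field.* To obtain (i), let $U=\psi_V\psi_0^*$, so that $|\nabla U|=|\mathbf v-\mathbf v_0|$. Since $|U|=1$, the Sobolev-Poincaré inequality gives

$$1-|\langle U\rangle|^2=\|U-\langle U\rangle\|_2^2\lesssim\|\mathbf v-\mathbf v_0\|_1^{d/(d-1)}.$$

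Under Eq. (6) we may thus replace $\psi_V$ by $\psi_0$ in $\mathcal E_K$. What remains is the static calculation of Ref. [5], which we include for completeness.

Let $F_K$ be $\psi_0$ filtered by $\chi_1(k/K)$, so that the required quantity is $K^2\langle|F_K|^2\rangle$. At distance $x_\perp$ from a vortex, the Biot-Savart law gives

$$\mathbf v_0=Q\nabla\vartheta+O(1+|\ln x_\perp|),$$

where $\vartheta$ is the angle in the normal plane [23]. As $\mathbf v_0$ is harmonic away from the vortices, the second derivatives of $\psi_0$ are $O(x_\perp^{-2})$. The filter kernel decays rapidly and all its moments vanish. Taylor's formula within distance $x_\perp/2$ therefore yields

$$|F_K|\lesssim\min\big(1,(Kx_\perp)^{-2}\big). \tag{19}$$

Magnified by $K$ around a point of a vortex, $\mathbf v_0$ converges locally in $L^1$ to the flow of a straight vortex. Hence $\psi_0$ converges to $e^{iQ\vartheta}$, up to a constant phase. The planar Fourier transform of this field has modulus $2\pi|Q|/q^2$.

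Equation (19) permits dominated convergence in tubular coordinates, and

$$K^2\langle|F_K|^2\rangle\to(2\pi)^{-d}\sum_i|\Gamma_i|\int\frac{d^2q}{(2\pi)^2}\,\chi(q)\frac{(2\pi Q_i)^2}{q^4}.$$

All bounds are uniform on a compact family, and so is the limit. Together with Eq. (4) this gives Eq. (7).

For (ii) we use the ball construction [24]. It states that discs of total radius $\varrho_0$, outside which a planar field of unit modulus is smooth, can be covered by disjoint discs of any total radius $\varrho_0<\varrho<1$. The winding numbers $Q_i$ of the new discs satisfy

$$2\pi\ln(\varrho/\varrho_0)\sum_i|Q_i|\le\int_{\rm out}|\mathbf v|^2d^2x,$$

where the integral runs outside the original discs.

Take discs of radius $\sqrt E/c$ around the $O(E)$ vortices. Outside them $\mathbf v$ is harmonic and equals its smooth radial average over that radius. By Eq. (10) this average has squared $L^2$ norm $O(E)$. With $\varrho=c^{\beta-1}$ we find $\sum_i|Q_i|\lesssim E_0/\beta$.

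Move every vortex to the centre of its covering disc. This gives a bare field $\psi_0$ with boundedly many charges and mean flow $O(\sqrt E)$. The Biot-Savart kernel changes by $O(\varrho|\ln\varrho|)$ in $L^1$ under each displacement, and the mean flow by $O(\varrho)$. Thus $\|\mathbf v-\mathbf v_0\|_1\lesssim E\varrho\ln c$, and Eq. (6) holds for $K\le c^{1-2\beta}$.

Link charges closer than $1/K$ into clusters, and let $\nu$ be the sum of the squared cluster charges. Equation (19) still holds, with a constant depending on $E_0/\beta$ and a negligible extra term $O(E/K^2)$ from the mean flow. In particular, $K^2\langle|F_K|^2\rangle$ is bounded.

If no distance between charges lies between $1/(K\ln c)$ and $(\ln c)/K$, each magnified cluster converges to a single vortex with the net charge. The previous limit then applies. At each time this condition excludes only $O(\ln\ln c)$ octaves, out of a number of order $\ln c$. Averaging over $\ln K$ and time proves (ii).

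*Solutions realising the two mechanisms.* Over short times the vortices are frozen, so that Eq. (6) need only be checked initially. To see this, split $\mathbf v$ smoothly at a wave number $\Lambda'$. By the Biot-Savart law, its high-frequency part has $L^1$ norm $O(|\Gamma|/\Lambda')=O(E/\Lambda')$. By Eqs. (9) and (14) and momentum conservation, its low-frequency part changes by $O(\Lambda'^{1+d/2}\tau E)$. Optimising $\Lambda'$ gives, for $1/c\le\tau\le1$,

$$\|\mathbf v(t)-\mathbf v(0)\|_1\lesssim E\,\tau^{2/(d+4)},\qquad0\le t\le\tau. \tag{20}$$

Take any fixed bare field $\psi_0$ as in (i), and cut it off smoothly within distance $1/c$ of its vortices. Multiply it by $e^{i\theta_0}$, with any smooth real $\theta_0$ such that $\|\nabla\theta_0\|_2^2=O(\ln c)$. Then $E=O(\ln c)$ and $\|\mathbf j-\mathbf v_0-\nabla\theta_0\|_1\lesssim E/c$.

The same splitting bounds $\|\mathbf v(0)-\mathbf v_0\|_1$ by the right side of Eq. (20). For $\tau=c^{-1/2}$ and $(\ln c)^{11}\le K\le c^{1/10}$, both Eqs. (5) and (6) hold. Equation (8) is thus valid for every such vortex configuration and every such sound field.

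For (iii), take $\psi_0=1$ and $|\hat\theta_{0,\mathbf k}|^2=2A_0k^{-d-2}$ for $1\le k\le c^{1/5}$, with no other modes excited. Then $\mathcal E_K[\bar n_V]\to0$. By Eq. (14),

$$a_{\mathbf k}(t)=k\hat\theta_{0,\mathbf k}\sin(ckt),$$

up to an error $O(\tau K^{1+d/2}E)\to0$ in $\ell^2$ over the shell. Equation (4) gives $\bar n\simeq A_0k^{-d-2}$, for arbitrary $A_0$ and entirely from sound.

The time average in Eq. (4) cannot be omitted. The field $\exp[i\cos(Kx_1)/K]$, with integer $K$, has no vortices and $S=0$, but kinetic energy of order one at wave number $K$.

In summary, the link between the exponent $d+2$ and vortices holds for the Gross-Pitaevskii dynamics itself, provided that the sound contribution $(mc/k)^2S(k)$ is removed. It requires neither independent vortices nor prepared initial states. After this subtraction, the amplitude of the power law measures the vortex density. Without it, the exponent does not establish that vortices are present.

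The result is asymptotic, and we do not expect its error exponents to be optimal. It concerns a cold gas in a finite box and does not cover $E\sim c^2$, the regime of the strongly excited runs of Ref. [3]. In three dimensions it reaches wave numbers up to about $\xi^{-2/5}$ in box units, rather than $\xi^{-1}$. It does not determine how fast the vortices decay.

Both terms on the left side of Eq. (8) are accessible without phase information, through time-of-flight and in-situ density imaging. Their difference offers a way to test whether the exponents reported in Refs. [8,9] conceal a vortex tail, and to measure vortex line densities where individual cores cannot be resolved.
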